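\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{question}[theo]{Question}

\newcommand{\B}{\mathscr{B}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\QQ}{\mathscr{Q}}
\newcommand{\NNS}{\mathbb{N}^*}
\newcommand{\nub}{\nu_\B}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sz}[1]{\langle #1\rangle}

\title[$\B$-free integers in short intervals]{$\B$-free Integers in Short Intervals: Sharp Thresholds for Patterns, and the Exponent $2/5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\B$ be a set of pairwise coprime integers greater than $1$ with summable reciprocals. El Abdalaoui, Lema\'nczyk and de la Rue proved that the patterns formed by the $\B$-free integers follow the Mirsky measure, and that under a spacing condition on $\B$ they do so inside $[N,N+\sqrt N)$. We show that, under the same condition, this holds inside $[N,N+N^{1/3})$, and that $1/3$ is optimal. We find the optimal exponent for a whole scale of spacing conditions. With no condition it equals $1$.

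We then prove that, for every $\B$ and all large $N$, a positive proportion of the integers of $[N,N+N^{2/5})$ are $\B$-free. In this problem of Erd\H{o}s the previous exponent was $7/17+\eps$, due to Kowalski, Robert and Wu.
\end{abstract}

\maketitle

\section{Introduction and overview of the paper}

We write $\NNS=\{1,2,\ldots\}$, and $|A|$ for the cardinality of a set $A$. The least and greatest prime factors of $n$ are $P^-(n)$ and $P^+(n)$, with $P^-(1)=\infty$ and $P^+(1)=1$. We put $e(t)=e^{2\pi it}$, and $n\sim N$ means $N<n\le 2N$. The shift on $\{0,1\}^{\NNS}$ is denoted by $S$.

In the whole paper, $\B\subset\{2,3,\ldots\}$ is a set such that
\begin{equation}\label{eq:B}
\text{the elements of $\B$ are pairwise coprime},\qquad \sum_{b\in\B}\frac1b<\infty.
\end{equation}
An integer is \emph{$\B$-free} if no element of $\B$ divides it, and $\eta\in\{0,1\}^{\NNS}$ is the indicator function of these integers. Choose independent uniform residues $\omega_b$ modulo $b$, for $b\in\B$. The \emph{Mirsky measure} $\nub$ is the law of the indicator function of $\{n: n+\omega_b\not\equiv0 \bmod b\text{ for all }b\in\B\}$.

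\subsection{Patterns in short intervals}

Given lengths $L=L(N)\to\infty$, we ask whether
\begin{equation}\label{eq:generic}
\frac1L\sum_{N\le n<N+L}\ind{C}(S^n\eta)\xrightarrow[N\to\infty]{}\nub(C)\qquad\text{for every cylinder set }C.
\end{equation}
For $0\le\sigma<1$, call $\B$ \emph{$\sigma$-spaced} if $|\B\cap[x,x+x^\sigma]|$ is bounded for $x\ge1$. Every $\B$ is $0$-spaced.

El Abdalaoui, Lema\'nczyk and de la Rue \cite[Theorems 4.1 and 4.5]{ALR} proved that $\eta$ is generic for $\nub$, and that \eqref{eq:generic} holds with $L=\sqrt N$ when $\B$ is $\frac12$-spaced. Genericity has since been studied without the assumption \eqref{eq:B} in \cite{DKKL}. Along general F\o lner sequences, Ara\'ujo \cite{Ar} characterized it by a ``light tails'' condition. For the square-free integers, exponents just below $1/5$ are known \cite{FT,Pa}, by methods specific to squares.

We determine the exact range of the short-interval theorem of \cite{ALR} (Theorem~\ref{thm:patterns}). Let $0<c\le1$ and $L=N^c$.
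\begin{itemize}
\item The convergence \eqref{eq:generic} holds for all $\frac12$-spaced $\B$ if and only if $c\ge1/3$.
\item For $0<\sigma<1$, it holds for all $\sigma$-spaced $\B$ if and only if $c\ge\frac{1-\sigma}{2-\sigma}$.
\item It holds for all $\B$ if and only if $c=1$.
\end{itemize}

\subsection{The problem of Erd\H{o}s}

By the last point, for general $\B$ one can only ask for lower bounds in $[N,N+N^c)$. Erd\H{o}s \cite{Er} showed that for some $c<1$ this interval contains a $\B$-free integer when $N$ is large, and he conjectured that any $c>0$ will do. Szemer\'edi \cite{Sz} obtained every $c>1/2$, and Bantle and Grupp \cite{BG} every $c>9/20$. After several improvements by Wu and by Zhai, Sargos and Wu \cite{SW} reached $40/97=0.4123\ldots$. The best result we know of is $c>7/17=0.4117\ldots$, by Kowalski, Robert and Wu \cite{KRW}, to whom we refer for the history. We prove the following.
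\begin{itemize}
\item For every $\B$ and all large $N$, a positive proportion of the integers of $[N,N+N^{2/5})$ are $\B$-free. The exponent can even be taken slightly below $2/5$ (Theorem~\ref{thm:erdos}).
\end{itemize}
The conjecture of Erd\H{o}s itself remains open.

As in the earlier work (see \cite{Ma} for a general formulation), the task is to find many integers whose prime factors are all smaller than the length $x^\theta$ of an interval near $x$. With $\rho=(3\theta-1)/4$, exponential sums allow one to count products $crs$ in the interval when $c\le x^{3\rho}$. Requiring $r,s\le x^\theta$ then forces $\theta\ge7/17$. We let $r$ and $s$ go up to $x^{\theta+\rho}$ and remove the products which have a large prime factor. Removals of this kind are familiar in the study of integers without large prime factors \cite{BH,Ha}; see also \cite{FL} for short intervals.

The difficulty is that we cannot detect the large prime while keeping track of the factor $c$. The new step is a pointwise inequality (Lemma~\ref{lemma:key}). It bounds the unwanted products by two sums, one which sees only the large prime, and one which sees only pairs of possible factors $c$. Both sums can be evaluated.

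\subsection{Sieve weights}

We shall use the fundamental lemma of the sieve \cite[Lemma 6.3]{IK} in the following form. Let $z\ge2$, $s\ge2$, $D=z^s$ and $V=\prod_{p<z}(1-1/p)$. There are real numbers $\lambda_d^\pm$, of modulus at most $1$ and vanishing for $d>D$, such that
\begin{equation}\label{eq:FL}
\sum_{d\mid n}\lambda_d^-\le\ind{P^-(n)\ge z}\le\sum_{d\mid n}\lambda_d^+,
\qquad \sum_d\frac{\lambda_d^\pm}{d}=\bigl(1+O(e^{-s})\bigr)V .
\end{equation}

\section{Frequency of blocks in short intervals}

Set
\[
\kappa(0):=1,\qquad \kappa(\sigma):=\frac{1-\sigma}{2-\sigma}\quad(0<\sigma<1).
\]

\begin{theo}\label{thm:patterns}
Let $0\le\sigma<1$ and $\kappa=\kappa(\sigma)$.
\begin{enumerate}
\item[(i)] If $\B$ is $\sigma$-spaced, $L\le N$ and $\liminf_{N\to\infty}\log L/\log N\ge\kappa$, then \eqref{eq:generic} holds.
\item[(ii)] If $0<c<\kappa$, there is a $\sigma$-spaced set $\B$ of primes satisfying \eqref{eq:B} for which \eqref{eq:generic} fails with $L=N^c$ and $C=\{x:x_1=1\}$.
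\end{enumerate}
\end{theo}

We begin with the reduction used in \cite{ALR}. Write $I=[N,N+L)$.

\begin{lemma}\label{lemma:tails}
If only $o(L)$ elements $b>L$ of $\B$ have a multiple in $I$, then \eqref{eq:generic} holds.
\end{lemma}

\begin{proof}
Let $C$ depend on the first $r$ coordinates. Let $\eta^K$ and $\nu_K$ be the sequence and the measure attached to $\B\cap[1,K]$, and put $t_K=\sum_{b\in\B,\,b>K}1/b$. The sequence $\eta^K$ is periodic, so by the Chinese Remainder Theorem the average of $\ind C(S^n\eta^K)$ over $I$ tends to $\nu_K(C)$. Moreover $|\nu_K(C)-\nub(C)|\le rt_K$.

Each $b\le L$ has at most $2L/b$ multiples in $I$, and each $b>L$ has at most one. Hence $\eta$ and $\eta^K$ differ at no more than $(2t_K+o(1))L$ points of $I$, and the two averages differ by at most $2rt_K+o(1)$. Now let $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:patterns} (i)]
Fix a small $\eps>0$. We count the elements $b>L$ of $\B$ such that $jb\in I$ for some $j$. If $\sigma=0$ and $N$ is large, then $j$ lies in $J:=[1,N^\eps]$.

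Suppose that $\sigma>0$. As $(1-\kappa)(1-\sigma)=\kappa$, the number of $b\le N^{1-\kappa-\eps}$ in $\B$ is $O(N^{\kappa-\eps(1-\sigma)})=o(L)$. The number of $b$ for which $j\le N^{\kappa-\eps}$ is
\[
\ll\sum_{j\le N^{\kappa-\eps}}\Bigl(1+\frac Lj\Bigl(\frac jN\Bigr)^\sigma\Bigr)\ll N^{\kappa-\eps}+LN^{-\sigma(1-\kappa)}=o(L).
\]
For all other $b$, the cofactor $j$ lies in $J:=(N^{\kappa-\eps},2N^{\kappa+\eps}]$.

In both cases $\sum_{j\in J}1/j\ll\eps\log N$. We claim that there is $\delta\in(0,\kappa/3)$, depending only on $\sigma$, such that for $\eps\le\delta$ and $d\le N^\delta$
\begin{equation}\label{eq:level}
\bigl|\{(j,m): j\in J,\ jm\in I,\ d\mid m\}\bigr|=\frac Ld\sum_{j\in J}\frac1j+O(N^{\kappa-2\delta}).
\end{equation}
If $\sigma=0$, the error is trivially $O(N^\eps)$. If $\sigma>0$, it is the difference of two sums $\sum_{j\in J}\psi(Z/j)$, where $\psi(t)=\{t\}-\frac12$ and $|Z|\asymp N/d$. By van der Corput's derivative tests \cite[Chapter 2]{GK} and the Erd\H{o}s--Tur\'an inequality, for each $A>2$ there is $\delta'>0$ such that
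\[
\sum_{Y<j\le Y'}\psi(Z/j)\ll Y^{1-\delta'}\qquad(Y'\le 2Y,\quad Y^{3/2}\le|Z|\le Y^A).
\]
Since $\kappa<1/2$, this applies with $A=2/\kappa$ once $\delta$ is small, and \eqref{eq:level} follows.

Apply \eqref{eq:FL} with $D=N^\delta$ and $z=N^{\delta/2}$. The number of pairs $(j,m)$ with $j\in J$, $jm\in I$ and $P^-(m)\ge z$ is then $O(\eps L/\delta+N^{\kappa-\delta})$. By coprimality, at most $z=o(L)$ elements of $\B$ have a prime factor below $z$. So the total count is $O(\eps L/\delta)+o(L)$. As $\eps$ is arbitrary, Lemma~\ref{lemma:tails} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:patterns} (ii)]
If $\sigma>0$, choose $1-\kappa<a<a'<1-c$. If $\sigma=0$, choose $\max(c,\frac12)<a<a'<1$. In both cases $a>\max(c,\frac12)$. Put $\delta=\frac12\log(a'/a)$ and $I_N=[N,N+N^c)$. Let $\mathscr P_N$ be the set of primes in $(N^a,N^{a'}]$ which have a multiple in $I_N$. For large $N$, an integer of $I_N$ has at most one such prime factor, so
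\[
\sum_{p\in\mathscr P_N}\frac1p\le2N^{c-a}\longrightarrow0 .
\]

By Mertens' theorem, the proportion of integers of $[Y,2Y)$ with a prime factor in $((2Y)^a,Y^{a'}]$ tends to $2\delta$. Up to $O(Y^c)$ integers, $[Y,2Y)$ is a disjoint union of intervals $I_N$. So there are arbitrarily large $N$ for which at least $\delta N^c$ integers of $I_N$ have a divisor in $\mathscr P_N$.

Let $\sigma>0$ and let $N$ be large. Suppose that $p<p'\le p+p^\sigma$ belong to $\mathscr P_N$, with $jp,j'p'\in I_N$. Since $a(2-\sigma)>1$,
\[
|j-j'|\,p\le N^c+j'(p'-p)\le N^c+2Np^{\sigma-1}<p .
\]
Hence $j=j'$, and $j\le j(p'-p)<N^c$. This contradicts $j\ge N^{1-a'}$. Therefore an interval $[x,x+x^\sigma]$ contains at most one element of $\mathscr P_N$.

Now take values $N_1<N_2<\cdots$ as above, increasing so fast that $N_{i+1}^a>2N_i$ and that $\B=\bigcup_i\mathscr P_{N_i}$ satisfies $\sum_{b\in\B}1/b<\delta/2$. This set is $\sigma$-spaced, and $\nub(C)=\prod_{b\in\B}(1-1/b)>1-\delta/2$. But along $(N_i)$ the left-hand side of \eqref{eq:generic} is at most $1-\delta+o(1)$.
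\end{proof}

\section{Divisibility in short intervals}\label{sec:exp}

This section provides the two estimates needed for the problem of Erd\H{o}s. From now on $x$ is large, and
\begin{equation}\label{eq:param}
\theta:=\frac{32.005}{80.015},\qquad \rho:=\frac{3\theta-1}4=\frac4{80.015},\qquad \eps:=10^{-6},\qquad y:=x^{\theta+\eps}.
\end{equation}
Thus $\theta$ and $\rho$ are just below $2/5$ and $1/20$. Fix a smooth function $g\ge0$, supported in $[0,1]$ and of integral $1$, and set
\[
\Phi(n):=g\Bigl(\frac{n-x}y\Bigr),\qquad E(m):=\sum_{s\ge1}\Phi(ms)-\frac ym .
\]
We have $E(m)\ll1$. By Poisson summation, if $H_0\gg x^{\eps/8}m/y$, then
\begin{equation}\label{eq:poisson}
E(m)=\frac ym\int_0^1g(v)\sum_{0<|h|\le H_0}e\Bigl(\frac{h(x+vy)}m\Bigr)\,dv+O(x^{-10}).
\end{equation}
Negative values of $h$ are handled by conjugation and will be ignored.

\subsection{A fourth moment}

We rely on the following theorem of Robert and Sargos \cite[Theorem 2]{RS}. For fixed real $a\ne0,1$, and uniformly in $\delta>0$,
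\begin{equation}\label{eq:RS}
\bigl|\{n_1,\dots,n_4\sim N:\ |n_1^a+n_2^a-n_3^a-n_4^a|\le\delta N^a\}\bigr|\ll N^{o(1)}(N^2+\delta N^4).
\end{equation}
Let $T\ge1$, and let the points $t_k\ll T$ be such that each unit interval contains $O(1)$ of them. Then, for $|b_n|\le1$,
\begin{equation}\label{eq:moment}
\sum_k\Bigl|\sum_{n\asymp N}b_n\,e\bigl(t_k(n/N)^a\bigr)\Bigr|^4\ll N^{o(1)}(TN^2+N^4).
\end{equation}
To see this, split the range of $n$ dyadically and pass to an integral by $|f(t)|^4\ll\int_{t-1}^{t+1}(|f|^4+|f'|^4)$. Then majorize the range of integration by a function whose Fourier transform is supported in $[-1/T,1/T]$, expand, and use \eqref{eq:RS}.

Let $a\in\{\frac12,-1\}$, let $w$ be a fixed real smooth function with compact support in $(0,\infty)$, and put
\[
G(t):=\sum_nw(n/N)\,e\bigl(t(n/N)^a\bigr).
\]
Let $(a^*,c_a)=(-1,\frac14)$ if $a=\frac12$, and $(a^*,c_a)=(\frac12,2)$ if $a=-1$. For $t\ge1$ and real $\zeta$, the method of stationary phase gives
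\[
\int w(u)\,e\bigl(t(u^a-\operatorname{sgn}(a)\zeta u)\bigr)du=t^{-1/2}w^*(\zeta)\,e(c_at\zeta^{a^*})+O\bigl(t^{-3/2}(1+|\zeta|)^{-2}\bigr),
\]
where $w^*$ is smooth with compact support in $(0,\infty)$. By Poisson summation,
\begin{equation}\label{eq:Bprocess}
G(t)=\frac N{\sqrt t}\sum_{l\ge1}w^*\Bigl(\frac{lN}t\Bigr)\,e\Bigl(c_at\Bigl(\frac{lN}t\Bigr)^{a^*}\Bigr)+O(Nt^{-3/2}+1).
\end{equation}

\begin{lemma}\label{lemma:points}
Let $1\ll N,Z\le x^2$. Let $(t_i)_{i\in I}$ be a finite family of real numbers with $t_i\ll Z$, and let $\mathcal E$ be the number of pairs $(i,j)$ with $|t_i-t_j|\le1$. Then
\[
\sum_{i\in I}|G(t_i)|\ll N\sum_{i\in I}(1+|t_i|)^{-3/2}+x^{o(1)}|I|^{1/2}(\mathcal EZN^2)^{1/4}.
\]
\end{lemma}

\begin{proof}
The first term covers the points with $|t_i|<1$. By conjugation and dyadic subdivision, we may assume that all $t_i$ lie in $[T,2T)$, with $1\le T\ll Z$. Let $G_0=G$ if $N^2\le T$, and let $G_0$ be the main term of \eqref{eq:Bprocess} otherwise. The contribution of $G-G_0$ is acceptable, because $\mathcal E\gg|I|^2/Z$.

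Let $G_k$ be the maximum of $|G_0|$ on $[k,k+1]\cap[T,2T]$. We claim that
\[
\sum_kG_k^4\ll x^{o(1)}TN^2 .
\]
If $N^2\le T$, this is \eqref{eq:moment}. Otherwise the variable $l$ has size $N'=T/N<\sqrt T$. Remove the weight $w^*$ by Mellin inversion. The phase is $t'(l/N')^{a^*}$, where $t'=c_at(T/t)^{a^*}$ satisfies $dt'/dt\asymp1$. So \eqref{eq:moment} gives the bound $x^{o(1)}N^4T^{-2}\cdot TN'^2$, as claimed.

If $n_k$ is the number of $t_i$ in $[k,k+1)$, H\"older's inequality gives
\[
\sum_kn_kG_k\le\Bigl(\sum_kn_k\Bigr)^{1/2}\Bigl(\sum_kn_k^2\Bigr)^{1/4}\Bigl(\sum_kG_k^4\Bigr)^{1/4},
\]
and $\sum_k n_k^2\le\mathcal E$.
\end{proof}

\subsection{Products with two free factors}

The level $x^{3\rho}$ in the next estimate is not new: it is the one behind the exponent $7/17$ of \cite{KRW}. We give a proof in the form we need.

\begin{prop}\label{prop:I}
Let $w$ be a fixed real smooth function supported in $[\frac12,2]$. For $1\le R\le x^{1/2}$,
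\[
\sum_{c\le x^{3\rho+\eps/4}}\Bigl|\sum_rw(r/R)E(cr)\Bigr|\ll yx^{-\eps/10}.
\]
\end{prop}

\begin{proof}
Restrict to $c\sim C$ and use \eqref{eq:poisson} with $H_0=CRx^{-\theta-\eps/2}$. Put $w_1(u)=w(u)/u$. It is enough to show that, for $\frac12\le H\le H_0$ and $x\le x'\le2x$,
\begin{equation}\label{eq:goalI}
\sum_{c\sim C}\Bigl|\sum_{h\sim H,\ h\le H_0}\ \sum_rw_1(r/R)\,e\Bigl(\frac{hx'}{cr}\Bigr)\Bigr|\ll CRx^{-\eps/5}.
\end{equation}
Put $Z=Hx/(CR)$, so that $C^2\le x^{1/3}\le Z\le x^{1-\theta-\eps/2}$. Apply \eqref{eq:Bprocess} to the sum over $r$, with $a=-1$ and $t=hx'/(cR)\asymp Z$. The error terms contribute $O(CH(RZ^{-3/2}+1))=O(CRx^{-1/5})$.

In the main term $l\asymp Z/R$, and the phase is $2\sqrt{x'hl/c}$. Separate the variables in $w^*$ by Mellin inversion, and put $n=hl$. Then $n\asymp N:=HZ/R=Z^2C/x$, and \eqref{eq:goalI} will follow from
\[
\Sigma:=\sum_{c\sim C}\Bigl|\sum_{n\asymp N}\beta_n\,e\bigl(2\sqrt{x'n/c}\bigr)\Bigr|\ll CZ^{1/2}x^{-\eps/5}\qquad(\beta_n\ll x^{o(1)}).
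\]
By the Cauchy--Schwarz inequality in $n$, with a smooth majorant,
\[
\Sigma^2\ll x^{o(1)}N\sum_{c,c'\sim C}|G(t_{c,c'})|,\qquad t_{c,c'}=2\sqrt{x'N}\,(c^{-1/2}-c'^{-1/2}),
\]
where now $a=\frac12$. We have $|c-c'|\ll|t_{c,c'}|\ll Z$. Since $Z\ge C^2$, \eqref{eq:RS} gives $\mathcal E\ll x^{o(1)}C^2$. By Lemma~\ref{lemma:points},
\[
\frac{\Sigma^2}{C^2Z}\ll x^{o(1)}\,\frac{N^2C+(NC)^{3/2}Z^{1/4}}{C^2Z}=x^{o(1)}\Bigl(\frac{CZ^3}{x^2}+C\Bigl(\frac{Z^3}{x^2}\Bigr)^{3/4}\Bigr).
\]
As $Z^3/x^2\le x^{-4\rho-3\eps/2}$, this is $O(x^{-7\eps/8+o(1)})$.
\end{proof}

\subsection{Divisors with a large rough factor}

For $x^\theta\le M\le x^{\theta+\rho}$, put
\[
K:=Mx^{-\theta},\qquad\Gamma(M):=(x^{2\theta}K^{-5})^{1/3}.
\]
Since $11\rho<2\theta$, we have $K^2\le\Gamma(M)\le x^{2\theta/3}$. The proof of the following bilinear estimate uses the subdivision device of Heath-Brown \cite{HB}.

\begin{lemma}\label{lemma:II}
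Let $K\le P\le\Gamma(M)$, $NP\asymp M$, $\frac12\le H\le Kx^{-\eps/2}$ and $x^{1-\eps}\le x'\le2x$. If $|\beta_{h,n}|\le1$ and $|\gamma_m|\le1$, then
\[
\Sigma:=\sum_{h\sim H}\sum_{n\sim P}\sum_{m\sim N}\beta_{h,n}\gamma_m\,e\Bigl(\frac{hx'}{mn}\Bigr)\ll Mx^{-\eps/5}.
\]
\end{lemma}

\begin{proof}
Sort the pairs $(h,n)$ according to the value of $h/n$, into $O(P/K)$ intervals of length $HK/P^2$. Apply the Cauchy--Schwarz inequality over $m$ and over these intervals. With $G$ formed with the exponent $-1$, we get
\begin{equation}\label{eq:CS}
|\Sigma|^2\ll\frac MK\sum_{|u|\le A}\Bigl|G\Bigl(\frac{x'}N\cdot\frac u{nn'}\Bigr)\Bigr|,\qquad u:=hn'-h'n,\quad A:=4HK,
\end{equation}
where the sum runs over quadruples $h,h'\sim H$, $n,n'\sim P$.

By the divisor bound, each value of $u$ comes from $O(x^{o(1)}HP)$ quadruples. So $u=0$ contributes $O(x^{o(1)}M^2H/K)$ to \eqref{eq:CS}, which is acceptable. If $u\ne0$, the argument $t$ of $G$ satisfies
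\[
x^{1/4}\ll|t|\ll Z:=\frac{x'A}{MP}.
\]
As $A\ll x^{1/10}$, the first term of Lemma~\ref{lemma:points} then contributes less than the bound for $u=0$.

To treat the second term, split the quadruples with $u\neq0$ into $O(\log x)$ classes, according to
\[
\delta:=\max\bigl(\gcd(u,n),\gcd(u,n')\bigr)\sim\Delta .
\]
Suppose, by symmetry, that $\delta$ divides $u$ and $n$. There are $O(HPA/\delta^2)$ choices for $(u,n,h')$, and then $O(x^{o(1)})$ choices for $(h,n')$, since $hn'=u+h'n$. Hence the class $I$ has size
\[
|I|\ll x^{o(1)}HPA/\Delta .
\]

Next, fix the value of the fraction $u/(nn')$. Since $\gcd(u,nn')\le4\Delta^2$, there are $O(\Delta^2)$ choices for $(u,nn')$, hence $O(x^{o(1)}\Delta^2)$ for $(u,n,n')$. Then $h$ is determined modulo $n/\gcd(n,n')$, and it determines $h'$. As $\gcd(n,n')$ divides $u$, it is at most $2\Delta$; since $H\le P$, this leaves $O(\Delta)$ choices. Distinct values of the fraction differ by at least $(2P)^{-4}$. Therefore
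\[
\mathcal E\ll x^{o(1)}|I|\,\Delta^3\,(1+MP^3/x').
\]

The powers of $\Delta$ cancel in $|I|^2\mathcal E$. The fourth power of the remaining contribution to \eqref{eq:CS} is thus
\[
\ll x^{o(1)}\Bigl(\frac MK\Bigr)^4(HPA)^3\Bigl(1+\frac{MP^3}{x'}\Bigr)\frac{x'A}{MP}\,N^2\ll x^{o(1)}M^5H^7(x+MP^3).
\]
Now $K\le x^\rho$ gives $xK^7\le M^3$, and $P\le\Gamma(M)$ gives $MP^3K^7\le M^3$. So the last expression is $O(M^8x^{-3\eps})$.
\end{proof}

We combine this with the usual decomposition of Harman's sieve \cite[Chapter 3]{HaB}.

\begin{prop}\label{prop:II}
Let $x^\theta\le M\le x^{\theta+\rho}$, $d\le x^{\eps/4}$ and $a_k\ll1$. Then
\[
\sum_{\substack{M<kq\le2M\\ q>x^\theta,\ P^-(q)>\Gamma(M)}}a_k\,E(dkq)\ll yx^{-\eps/10}.
\]
\end{prop}

\begin{proof}
Note that $k<2K$. Use \eqref{eq:poisson} with $H_0=Kx^{-\eps/2}$, and write $x'=(x+vy)/d$. The indicator of $P^-(q)>\Gamma(M)$ is the sum of $\mu(f)$ over the factorizations $q=ft$ with $P^+(f)\le\Gamma(M)$.

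Suppose first that $f\le K$. Then $t$ runs over a subinterval of $(N,2N]$, where $N=M/(kf)\gg x^\theta/K$. The phase $hx'/(kft)$ has size $Z=hx'/M\in[x^{1/2},2x^{1-\theta}]$. The second derivative test \cite[Theorem 2.2]{GK} and partial summation give
\[
\sum_t\frac1t\,e\Bigl(\frac{hx'}{kft}\Bigr)\ll\frac{Z^{1/2}}N+Z^{-1/2}\ll Kx^{-2\rho}+x^{-1/4}\ll x^{-\rho}.
\]
These terms contribute $O(yH_0x^{-\rho}\log^2x)$, which is acceptable.

Suppose now that $f>K$ is square-free. Multiply its prime factors in decreasing order until the product $n$ exceeds $K$. This gives a unique factorization $f=nf'$ with
\[
n>K\ge n/P^-(n),\qquad P^+(f')<P^-(n).
\]
Either $n$ is prime, or all its prime factors are at most $K$ and $n\le K^2$. In both cases $K<n\le\Gamma(M)$. Put $m=kf't$, and restrict to $n\sim P$ and $m\sim N$, with $NP\asymp M$. The conditions which link $n$ to $(k,f',t)$ are
\[
P^+(f')<P^-(n),\qquad \lfloor x^\theta/n\rfloor<f't,\qquad\lfloor M/n\rfloor<m<\lfloor2M/n\rfloor+1 .
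\]
For integers $0\le i,j\le x$, we have
\[
\ind{i<j}=\int_0^1e(\alpha j)\,e(-\alpha i)\sum_{1\le l\le x}e(-\alpha l)\,d\alpha,
\]
and the last sum has $L^1$ norm $O(\log x)$. So the four inequalities can be removed at the cost of a factor $O(\log^4x)$. The coefficient of $m$ is then $O(x^{o(1)})$, and Lemma~\ref{lemma:II} completes the proof.
\end{proof}

\section{$\B$-free integers in intervals of length $N^{2/5}$}

No spacing condition is imposed in this section.

\begin{theo}\label{thm:erdos}
There is an absolute constant $c_0>0$ with the following property. Let $\B$ satisfy \eqref{eq:B}, let $N$ be large enough in terms of $\B$, and let $N^{2/5-10^{-5}}\le L\le N$. Then
\[
\sum_{N\le n<N+L}\eta_n\ \ge\ c_0\,L\prod_{b\in\B}\Bigl(1-\frac1b\Bigr).
\]
\end{theo}

The theorem follows from a statement in which $\B$ does not appear. We keep the parameters \eqref{eq:param}.

\begin{prop}\label{prop:smooth}
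There is $\xi>0$ such that, for all large $x$, the interval $[x,x+y]$ contains $\gg y/\log x$ integers whose prime factors all lie in $[x^\xi,x^\theta]$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:erdos}]
Put $\beta=\min(\xi/3,10^{-6})$, and note that $\theta+\eps+\beta<\frac25-10^{-5}$. Let $m\le N^\beta$. Cutting $[N/m,(N+L)/m)$ into short intervals, we find in it $\gg L/(m\log N)$ integers $n'$ whose prime factors all lie in $(N^\beta,(2N)^\theta]$. The products $mn'$ are distinct. The $\B$-free integers have density $\prod_{b\in\B}(1-1/b)$, so summing over $\B$-free $m$ gives
\[
\gg\frac L{\log N}\sum_{m\le N^\beta}\frac{\eta_m}m\gg L\prod_{b\in\B}\Bigl(1-\frac1b\Bigr)
\]
products in $[N,N+L)$, with absolute implied constants.

Suppose that $b\in\B$ divides one of them. Then $b>N^\beta$, since otherwise $b$ would divide $m$. Also $P^+(b)\le(2N)^\theta$, and by coprimality at most $(2N)^\theta$ elements of $\B$ have this property. The number of products which are not $\B$-free is therefore at most
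\[
L\sum_{b\in\B,\ b>N^\beta}\frac1b+(2N)^\theta=o(L).\qedhere
\]
\end{proof}

It remains to prove Proposition~\ref{prop:smooth}.

\subsection{An inequality for integers with a large prime factor}

We measure sizes in the unit $X:=x^{\rho/4}$, and write $\sz n:=\log n/\log X$. With $\vartheta:=32.005$, we have
\[
x^\theta=X^\vartheta,\qquad x^{3\rho}=X^{12},\qquad x=X^{3\vartheta-16},\qquad Y:=x^{\theta+\rho}=X^{\vartheta+4}.
\]
Let $\CC_1$ be the set of primes $p$ with $10<\sz p\le12$. Let $\CC_2$ be the set of products $pp'$ of two distinct primes with $\sz p,\sz{p'}\le10$ and $11<\sz{pp'}\le12$. All the primes involved exceed $X$. Put $\omega(c)=1$ on $\CC_1$, $\omega(c)=\frac12$ on $\CC_2$, and $\omega(c)=0$ elsewhere. Our main weight is
\[
U(n):=\frac12\sum_{\substack{crs=n\\ r,s\le Y}}\omega(c).
\]

Let $j=j(m)$ and $i=i(m)$ be the numbers of divisors of $m$ in $\CC_1$ and in $\CC_2$ respectively. For $k\le X^4$, define
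\begin{align*}
a(k)&:=1,& F_k(m)&:=\binom j2+\frac{ij}2+\frac16\binom i2&&\text{if }\sz k\le3,\\
a(k)&:=\frac32,& F_k(m)&:=\frac12\binom j2+\frac{ij}4+\frac1{10}\binom i2&&\text{if }\sz k>3.
\end{align*}
Let $\QQ$ be the set of pairs $(k,q)$ with $k\le X^4$ and $q>x^\theta$ such that, for one of the numbers $M=2^lx^\theta\le Y$ ($l\ge0$), we have $M<kq\le2M$ and $P^-(q)>\Gamma(M)$. Finally, set
\[
W_1(n):=\sum_{(k,q)\in\QQ,\ kq\mid n}a(k),\qquad W_2(n):=\sum_{k\mid n,\ k\le X^4}F_k(n/k).
\]

\begin{lemma}\label{lemma:key}
If $P^+(n)>x^\theta$, then $U(n)\le W_1(n)+W_2(n)$.
\end{lemma}

\begin{proof}
We first check that, for all $m$ and all $k\le X^4$,
\begin{equation}\label{eq:quadratic}
j(m)+\tfrac12\,i(m)\le a(k)+F_k(m).
\end{equation}
Let $\sz k\le3$. For $j=0$ the inequality reads $(i-3)(i-4)\ge0$. For $j\ge1$ it follows from $j\le1+\binom j2$ and $i\le ij$. Let $\sz k>3$. For $j=0$ it reads $(i-5)(i-6)\ge0$, and for $j=1$ it reads $(i-3)^2+1\ge0$. For $j\ge2$ it follows from $(j-2)(j-3)\ge0$ and $2i\le ij$.

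Now let $p=P^+(n)$. In a triple $(c,r,s)$ counted by $U(n)$, the prime $p$ divides $r$ or $s$. By symmetry, $U(n)$ is at most the sum of $\omega(c)$ over the triples with $p\mid r$. Write $r=kp$. Such a triple is determined by $k$ and $c$, and it satisfies $(k,p)\in\QQ$, $kp\mid n$ and $c\mid n/k$. Hence
\[
U(n)\le\sum_{k:\ (k,p)\in\QQ,\ kp\mid n}\Bigl(j(n/k)+\tfrac12\,i(n/k)\Bigr).
\]
We conclude by \eqref{eq:quadratic}, since all terms of $W_1$ and $W_2$ are nonnegative.
\end{proof}

\subsection{Averages of the three weights}

By Mertens' theorem, as $x\to\infty$ the sums of $1/c$ over $\CC_1$ and over $\CC_2$ tend to
\[
\alpha_1:=\log\frac65\qquad\text{and}\qquad\alpha_2:=\int_{11}^{12}\log\Bigl(\frac{10}{t-10}\Bigr)\frac{dt}t .
\]
Two distinct elements of $\CC_2$ are coprime or share exactly one prime. So the sum of $1/\operatorname{lcm}(c,c')$ over unordered pairs of distinct elements of $\CC_2$ tends to $(\alpha_2^2+\alpha_3)/2$, where
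\[
\alpha_3:=\int_1^{10}\log^2\Bigl(\frac{\min(10,12-t)}{11-t}\Bigr)\frac{dt}t .
\]
Put $t_0:=\vartheta-24=8.005$ and $\gamma=\gamma(u,v):=(2\vartheta-5u-5v)/3$, and define
\begin{align*}
I_0&:=\frac12\int_{10}^{12}(t-t_0)\frac{dt}t+\frac14\int_{11}^{12}(t-t_0)\log\Bigl(\frac{10}{t-10}\Bigr)\frac{dt}t,\\
I_1&:=\iint_{\substack{u,v\ge0\\u+v\le4}}\Bigl(1+\frac12\ind{v>3}\Bigr)\Bigl(1+\log^+\frac{\vartheta+u-\gamma}{\gamma}\Bigr)\frac{du\,dv}{\vartheta+u},\\
I_2&:=\frac74(\alpha_1^2+\alpha_1\alpha_2)+\frac3{10}(\alpha_2^2+\alpha_3).
\end{align*}

Let $0<\xi\le(\eps/40)^2$. We use \eqref{eq:FL} with $z=x^\xi$ and $D=x^{\sqrt\xi}$, so that $D^2\le x^{\eps/20}$ and $z<X$. Write $\chi(n)=\ind{P^-(n)\ge z}$ and $\chi^\pm(n)=\sum_{d\mid n}\lambda_d^\pm$. For an arithmetic function $W$, set
\[
\mathcal M(W):=\frac1{yV^2\log X}\sum_n\chi(n)\Phi(n)W(n).
\]

\begin{lemma}\label{lemma:averages}
Let $\delta>0$. If $\xi$ is small enough, and then $x$ is large enough,
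\[
\mathcal M(U)\ge I_0-\delta,\qquad\mathcal M(W_1)\le I_1+\delta,\qquad\mathcal M(W_2)\le I_2+\delta .
\]
\end{lemma}

\begin{proof}
In this proof, an additive term $o(1)$ tends to $0$ when first $x\to\infty$ and then $\xi\to0$. Note that $V\log X\asymp1/\xi$.

\emph{The weight $U$.} Take a smooth $w\ge0$, supported in $[\frac12,2]$, with $\sum_{l\in\mathbb Z}w(t/2^l)=1$ for $t>0$. Then $\int w(t)\,dt/t=\log2$. Given $c\in\CC_1\cup\CC_2$, let $R$ run over the powers of $2$ in $[4x/(cY),Y/2]$. There are
\[
(\sz c-t_0)\frac{\log X}{\log2}+O(1)
\]
of them. If $w(r/R)\Phi(crs)\ne0$, then $r,s\le Y$. Since $\chi(c)=1$,
\[
\sum_n\chi(n)\Phi(n)U(n)\ge\frac12\sum_c\omega(c)\sum_R\sum_{r,s}w(r/R)\chi(r)\chi(s)\Phi(crs).
\]
From $\chi^-\le\chi\le\chi^+$ and $\chi\ge0$ we get the standard inequality
\[
\chi(r)\chi(s)\ge\chi^-(r)\chi^+(s)+\chi^+(r)\chi^-(s)-\chi^+(r)\chi^+(s).
\]
For $d_1,d_2\le D$, the sum of $w(r/R)\Phi(crs)$ over $d_1\mid r$ and $d_2\mid s$ equals
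\[
\frac y{cd_1d_2}\Bigl(\log2+O\Bigl(\frac DR\Bigr)\Bigr)+\sum_rw\Bigl(\frac{d_1r}R\Bigr)E(cd_1d_2r).
\]
Apply Proposition~\ref{prop:I} for each $d_1,d_2,R$, with $cd_1d_2$ and $R/d_1$ in place of $c$ and $R$. The errors total $O(D^2yx^{-\eps/10}\log x)$, which is negligible. By \eqref{eq:FL} and Mertens' theorem,
\[
\mathcal M(U)\ge\frac12\sum_c\frac{\omega(c)}c(\sz c-t_0)+o(1)=I_0+o(1).
\]

\emph{Sums over $k$.} We have $\sum_{k\le D^2}\chi(k)/k\le\prod_{z\le p\le D^2}(1-1/p)^{-1}\ll\xi^{-1/2}$. For $k>D^2$ we use $\chi\le\chi^+$ and \eqref{eq:FL}. Thus, for $0\le v<v'\le4$,
\begin{equation}\label{eq:k}
\sum_{v\le\sz k\le v'}\frac{\chi(k)}k\le\bigl(v'-v+o(1)\bigr)V\log X .
\end{equation}

\emph{The weight $W_1$.} Write $n=kqs$ and use $\chi(n)\le\chi(k)\chi^+(s)$. By Proposition~\ref{prop:II}, applied for each $M$ and each $d\le D$,
\[
\sum_n\chi(n)\Phi(n)W_1(n)\le\bigl(1+o(1)\bigr)yV\sum_{(k,q)\in\QQ}\frac{a(k)\chi(k)}{kq}+O(Dyx^{-\eps/10}\log x).
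\]
Let $(k,q)\in\QQ$, with $\sz k=v$ and $\sz q=\vartheta+u$. Then $u>0$ and $u+v\le4+o(1)$. Since $M<kq$, we also have $\sz{P^-(q)}>\gamma(u,v)>14$. Hence $q$ is a prime or a product of two primes. By Mertens' theorem, the primes contribute to $\sum1/q$ with density $du/(\vartheta+u)$. The products of two primes occur only where $\vartheta+u>2\gamma$, with density at most
\[
du\int_\gamma^{(\vartheta+u)/2}\frac{dt}{t(\vartheta+u-t)}=\frac{du}{\vartheta+u}\log\frac{\vartheta+u-\gamma}\gamma .
\]
So, up to a uniform $o(1)$, the sum over $q$ is bounded by a continuous function of $v$. Majorizing it by step functions and using \eqref{eq:k}, we get $\mathcal M(W_1)\le I_1+o(1)$.

\emph{The weight $W_2$.} Each of $\binom j2$, $ij$ and $\binom i2$, evaluated at $n/k$, counts pairs of distinct elements of $\CC_1\cup\CC_2$ whose least common multiple $m$ divides $n/k$. Write $n=kms$ and use $\chi(n)\le\chi(k)\chi^+(s)$. Since $E\ll1$,
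\[
\sum_s\chi^+(s)\Phi(kms)=\bigl(1+o(1)\bigr)\frac{yV}{km}+O(D).
\]
The errors total $O(X^{28}D)$, which is negligible because $y>X^{32}$. For the three kinds of pairs, the sums of $1/m$ tend to $\alpha_1^2/2$, $\alpha_1\alpha_2$ and $(\alpha_2^2+\alpha_3)/2$. By \eqref{eq:k},
\[
\mathcal M(W_2)\le3\Bigl(\frac{\alpha_1^2+\alpha_1\alpha_2}2+\frac{\alpha_2^2+\alpha_3}{12}\Bigr)+\Bigl(\frac{\alpha_1^2+\alpha_1\alpha_2}4+\frac{\alpha_2^2+\alpha_3}{20}\Bigr)+o(1),
\]
and the right-hand side is $I_2+o(1)$.
\end{proof}

\subsection{Comparison of the constants}

\begin{lemma}\label{lemma:numbers}
We have $I_0>0.4143$, $I_1<0.2696$ and $I_2<0.1440$.
\end{lemma}

\begin{proof}
We use several times the inequality
\begin{equation}\label{eq:log}
\log(A/B)\le(A-B)/\sqrt{AB}\qquad(A\ge B>0).
\end{equation}
First, $\alpha_1=0.1823215\ldots$. Next,
\begin{align*}
J_0&:=\int_1^2\log\frac{10}s\,ds=1+\log\frac52=1.916290\ldots,\\
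J_1&:=\int_1^2s\log\frac{10}s\,ds=\frac32\log10-2\log2+\frac34=2.817583\ldots.
\end{align*}
By convexity, $1/t\le(23-t)/132$ on $[11,12]$. Hence
\[
\alpha_2\le(13J_0-J_1)/132<0.1674 .
\]
By \eqref{eq:log},
\begin{align*}
\alpha_3&\le\int_1^2\frac{(t-1)^2}{90\,t}\,dt+\int_2^{10}\frac{dt}{t(11-t)(12-t)}\\
&=\frac{\log2-\frac12}{90}+\frac{\log45}{11}-\frac{\log25}{12}<0.08 .
\end{align*}
It follows that
\[
I_0=\frac{2-t_0\alpha_1}2+\frac{J_0-t_0\alpha_2}4>0.27025+0.14406,\qquad I_2<0.11159+0.03241 .
\]

The integrand of $I_1$ decreases as $\vartheta$ increases, so we may replace $\vartheta$ by $32$. The part without $\log^+$ is then
\[
\Bigl(36\log\frac98-4\Bigr)+\frac12\Bigl(33\log\frac{33}{32}-1\Bigr)<0.2480 .
\]
Where $\log^+$ does not vanish, we have $\frac{44}3\le\gamma\le\frac12(32+u)$, so that
\[
(32+u)\sqrt{\gamma(32+u-\gamma)}\ge32\sqrt{\tfrac{44}3\cdot\tfrac{52}3}>510 .
\]
Put $f(u,v):=(32+u-2\gamma)^+=\frac13(13u+10v-32)^+$. By \eqref{eq:log}, the part with $\log^+$ is at most $\frac1{510}\iint(1+\frac12\ind{v>3})f$. Setting $h=u+v$, we find
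\[
\iint f=\frac1{18}\int_0^4\Bigl[\bigl((13h-32)^+\bigr)^2-\bigl((10h-32)^+\bigr)^2\Bigr]dh=\frac1{18}\Bigl(\frac{20^3}{39}-\frac{8^3}{30}\Bigr)<10.45 .
\]
The region $v\ge3$ is a triangle of area $\frac12$, at whose vertices the convex function $f$ takes the values $0$, $\frac83$ and $\frac{11}3$. So the integral of $f$ over it is at most $\frac{19}{18}$. The part with $\log^+$ is therefore less than $(10.45+\frac{19}{36})/510<0.0216$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
Fix $\xi$ as in Lemma~\ref{lemma:averages} with $\delta=10^{-4}$. By Lemma~\ref{lemma:numbers}, for large $x$,
\[
\sum_n\chi(n)\Phi(n)\bigl(U(n)-W_1(n)-W_2(n)\bigr)\ge4\cdot10^{-4}\,yV^2\log X\gg\frac y{\log x}.
\]
By Lemma~\ref{lemma:key}, a term of this sum can be positive only if $n\in[x,x+y]$ and all prime factors of $n$ lie in $[x^\xi,x^\theta]$. Such an $n$ has at most $2/\xi$ prime factors, counted with multiplicity. So the term is at most $\Phi(n)U(n)\ll3^{2/\xi}$, and the number of such $n$ is $\gg y/\log x$.
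\end{proof}

\subsection{Concluding remarks}

As in \cite{KRW}, Theorem~\ref{thm:erdos} applies to a holomorphic newform $f$ of weight at least $2$ without complex multiplication. Let $\B$ consist of the primes $p$ with $\lambda_f(p)=0$ and of the squares of the other primes. It satisfies \eqref{eq:B} by a theorem of Serre, recalled in \cite[(1.2)]{KRW}. Hence, for large $N$, the Fourier coefficient $\lambda_f(n)$ is nonzero for a positive proportion of the integers of $[N,N+N^{2/5})$.

Integers without large prime factors cannot be avoided in the problem of Erd\H{o}s. Let $c'>c$, and suppose that for infinitely many $N$ every integer of $[N,N+N^c)$ has a prime factor above $N^{c'}$. Choosing one such factor for each integer, along a sparse sequence of these intervals, gives a set $\B$ for which the exponent $c$ fails. The full conjecture would therefore produce an $n$ with $P^+(n)\le N^\delta$ in $[N,N+N^\delta)$, for every $\delta>0$ and all large $N$. This is far beyond the present method.

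Finally, Theorem~\ref{thm:patterns} gives twin $\B$-free integers in $[N,N+\sqrt N)$ as soon as $\B$ is $\sigma$-spaced for some $\sigma>0$, whereas Theorem~\ref{thm:erdos} concerns single integers only.

\begin{question}
Let $\B$ satisfy \eqref{eq:B} and nothing more. For large $N$, must $[N,N+\sqrt N)$ contain an $n$ such that $n$ and $n+2$ are both $\B$-free?
\end{question}

\end{document}
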